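\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[letterpaper,text={6.5in,9in},centering]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rslt}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sF}{\mathscr{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Compactness and unboundedness of global branches of localised 2D patterns induced by spatial heterogeneity}
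\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study fully localised steady states of the planar Swift--Hohenberg equation whose trivial state is destabilised in a disc of radius $R$. Hill, Lloyd and Turner constructed global bifurcation curves of such patterns under a numerically motivated hypothesis on the linearisation, and left open whether the non-axisymmetric curves can lose compactness. We prove their hypothesis for all but countably many $R$, and obtain a global curve from every bifurcation point for every $R$. The primary bifurcation is always to a spot or a dipole, and the two alternate infinitely often as $R$ grows. For every dissipative nonlinearity and every $R$, we prove that at most finitely many global curves lose compactness or approach the Turing point; each of the others is a closed loop or extends to infinite parameter values. Under an explicit condition, which holds for all $R$ in the cubic equation, there are no exceptional curves. For odd nonlinearities we also show that no continuum emerging from a non-axisymmetric mode is compact.
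\end{abstract}

\section{Introduction}

This paper concerns the global fate of branches of fully localised two-dimensional patterns created by a compact spatial heterogeneity. Continuation theorems on the whole plane allow a branch to end by losing compactness: the solutions stay bounded while part of the pattern escapes to spatial infinity. We show that, for the standard Swift--Hohenberg nonlinearities, this can affect at most finitely many of the bifurcating branches.

Localised planar patterns occur in many physical systems, a well-known example being the ferrofluid spikes which Richter and Barashenkov~\cite{RB} triggered by a local magnetic perturbation. For the spatially homogeneous Swift--Hohenberg equation, axisymmetric spots and rings were constructed by Lloyd and Sandstede~\cite{LS}, and approximate dihedral patterns by Hill, Bramburger and Lloyd~\cite{HBL}. Computer-assisted proofs give non-axisymmetric solutions at particular parameter values~\cite{CLN} and, recently, a compact piece of a branch of hexagon patches~\cite{XWX}. The work closest to ours is that of Hill, Lloyd and Turner~\cite{HLT}, who obtained global branches for
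\begin{equation}\label{e:SH}
0=\sF(\eps,u):=\cL_\eps u+f(u),\qquad\quad \cL_\eps:=-(1+\Delta)^2-\eps^2+2\eps^2V,\qquad\quad u\in H^4(\R^2).
\end{equation}
Here $\eps>0$, $V$ is the indicator function of the disc $B_R$ of radius $R$ about the origin, and $f:\R\to\R$ is real-analytic with $f(0)=f'(0)=0$. We keep these assumptions throughout. The Turing point of the far field is $\eps=0$.

As in~\cite{HLT}, for $k\in\N$ we write $X^m_k$ for the functions in $H^m(\R^2)$ that are even in the polar angle $\theta$ and invariant under rotation by $2\pi/k$, and $X_0^m$ for the axisymmetric functions. We say that $v(r)\cos(k\theta)$ has \textit{mode} $k$, and call $\eps$ a \textit{mode-$k$ bifurcation point} if $\ker\cL_\eps$ contains a non-zero function of mode $k$.

The main result of~\cite{HLT} (Theorems 3.3 and 3.9 there) assumes that the kernel of $\cL_\eps$ in $X^4_1$ is one-dimensional at such a point. It then gives a curve of solutions in $X^4_k$ which (I) is unbounded, (II) approaches $\eps=0$, (III) is a closed loop, or (IV) loses compactness. Three questions remain. First, the kernel assumption \cite[Hypothesis 1]{HLT} rests on numerical evidence, as does the observation that the first instability alternates between a mode-$0$ spot and a mode-$1$ dipole. Second, alternative IV is excluded only for $k=0$, by means of Strauss' radial lemma, and the case $k\geq1$ is posed as an open problem. Third, no branch is shown to be unbounded.

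We address these questions in turn. Our first result summarises Lemma~\ref{lem:points} and Theorems~\ref{thm:spec} and~\ref{thm:curve}.

\begin{rslt}[Existence]\label{rslt:1}
For every $R>0$ and $k\in\N_0$, the mode-$k$ bifurcation points form a sequence $\eps_{k,1}<\eps_{k,2}<\dots\to\infty$, and a global curve of solutions in $X^4_k$ bifurcates from each of them. They interlace,
\[
\eps_{k,n}\leq\eps_{k+2,n}\leq\eps_{k,n+1},
\]
so the primary bifurcation point is always $\eps_{0,1}$ or $\eps_{1,1}$; these two exchange places infinitely often as $R\to\infty$. For all but countably many $R$, Hypothesis 1 of~\cite{HLT} holds at every bifurcation point.
\end{rslt}

We call $f$ \textit{dissipative} if $f(t)/t\to-\infty$ as $|t|\to\infty$, and we set
\begin{equation}\label{def:M}
M:=\sup_{t\neq0}\frac{f(t)}{t}\geq0,\qquad\qquad R_k:=\min\Big\{R,\frac{R^2}{k+1}\Big\}.
\end{equation}
Dissipative nonlinearities have $M<\infty$. They include $\nu u^2-u^3$ and $\nu u^3-u^5$ for all $\nu\geq0$, both with $M=\nu^2/4$. Our second result is Theorem~\ref{thm:Global}.

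\begin{rslt}[Compactness]\label{rslt:2}
Let $f$ be dissipative and $R>0$. With at most finitely many exceptions, counted over all $k$ and $n$ together, the global curves neither lose compactness nor approach $\eps=0$: each is a closed loop or satisfies $\eps\to\infty$ at both ends. If $\pi^2R^2M\leq1$, there are no exceptions.
\end{rslt}

In particular, alternatives II and IV never occur for $f(u)=-u^3$, nor for $f(u)=\nu u^2-u^3$ with $\pi|\nu|R\leq2$. Our third result, Theorem~\ref{thm:odd}, concerns connected components of the solution set, which include any secondary branches.

\begin{rslt}[Unboundedness]\label{rslt:3}
Let $f$ be odd and $R>0$. For all $k,n\in\N$, a non-compact continuum of non-axisymmetric solutions bifurcates from $(\eps_{k,n},0)$. If $f$ is also dissipative, this continuum covers the whole range $\eps\geq\eps_{k,n}$ for all but finitely many pairs $(k,n)$, and whenever $\pi^2R_k^2M\leq1$. For $f(u)=-u^3$ this includes every $R$, $k$ and $n$.
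\end{rslt}

\begin{rmk}
It is well known that compactness holds when the equation at spatial infinity has no non-trivial localised solution~\cite{Lions,RS}, and this route was suggested for $f(u)=-u^3$ in \cite[Remark 3.10(v)]{HLT}. It is not enough for $f(u)=\nu u^2-u^3$ with $\nu\ne0$, where such solutions exist for small $\eps$~\cite{LS}. The additional step in Result~\ref{rslt:2} is to show that only finitely many curves can descend to that range of $\eps$. Result~\ref{rslt:3} uses the degree for $SO(2)$-equivariant gradient maps of Dancer~\cite{Dancer} and Rybicki~\cite{Ryb94}. Proving unboundedness by showing that all bifurcation indices have one sign is an idea that has been used on compact domains in~\cite{Ryb96,RSS}.
\end{rmk}

In \S\ref{s:spec} we locate and order the bifurcation points. In \S\ref{s:bif} we construct the global curves and prove Results~\ref{rslt:2} and~\ref{rslt:3}, and in \S\ref{s:discuss} we describe what remains open. The abstract theorems that we use are stated in Appendix~\ref{app:bif}, and two Bessel function calculations are given in Appendix~\ref{app:proofs}.

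\section{Spectral properties of the linear operator}\label{s:spec}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\R^2)$, and for $a>0$ we define
\[
Q_a(u):=\|(1+\Delta)u\|^2+a^2\|u\|^2,\qquad\qquad p_a(\rho):=(1-\rho^2)^2+a^2.
\]
By Plancherel's theorem, $Q_a^{1/2}$ is an equivalent norm on $H^2$, and $(1+\Delta)u\neq0$ for all non-zero $u\in H^2$. The space $H^2$ embeds in the space $C_0$ of continuous functions vanishing at infinity. The map $\sF:(0,\infty)\times H^4\to L^2$ is analytic. Its derivative $\dd_u\sF$ is a compact perturbation of the isomorphism $-(1+\Delta)^2-\eps^2$, and so is Fredholm of index zero \cite[Lemma 2.1]{HLT}. The same is true in each symmetry class used below.

\subsection{A local estimate}

The Hankel transform $\mathcal H_l[v](\rho)=\int_0^\infty J_l(\rho r)v(r)\,r\,\dd r$ is a unitary involution of $L^2(r\,\dd r)$, and it turns $\Delta$ acting on $v(r)\mathrm e^{\ii l\theta}$ into multiplication by $-\rho^2$. We use it to bound the mass of a function in a disc.

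\begin{lem}\label{lem:mass}
Let $a,T>0$ and $k\in\N_0$. If $u\in H^2\setminus\{0\}$ contains only angular Fourier modes $\mathrm e^{\ii l\theta}$ with $|l|\geq k$, then
\[
\|u\|^2_{L^2(B_T)}<\frac{\pi}{4a}\,\min\Big\{T,\frac{T^2}{k+1}\Big\}\,Q_a(u).
\]
\end{lem}
\begin{proof}
Both sides split over angular modes, so we may take $u=v(r)\mathrm e^{\ii l\theta}$ with $l\geq k$. We write $v=\mathcal H_l[g]$, apply the Cauchy--Schwarz inequality with weight $p_a$, and integrate over $B_T$. This gives
\begin{equation}\label{e:CS}
\|u\|^2_{L^2(B_T)}\leq Q_a(u)\int_0^\infty\frac{\mathcal I_l(\rho T)}{\rho\,p_a(\rho)}\,\dd\rho,\qquad\qquad \mathcal I_l(X):=\int_0^XJ_l(x)^2\,x\,\dd x.
\end{equation}
The recurrence relations
\begin{equation}\label{e:rec}
J_{j\mp1}(x)=\frac jx J_j(x)\pm J_j'(x)
\end{equation}
imply $x(J_{j-1}^2-J_{j+1}^2)=2j(J_j^2)'$. Summing over $j=l+1,l+3,\dots$ yields the classical formula
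\[
\mathcal I_l(X)=\sum_{j\in P,\ |j|>l}|j|\,J_j(X)^2,\qquad\qquad P:=l+1+2\mathbb Z .
\]
Let $\psi(\theta)=\sin(X\sin\theta)$ for even $l$ and $\psi(\theta)=\cos(X\sin\theta)$ for odd $l$. The $j$'th Fourier coefficient of $\psi$ has modulus $|J_j(X)|$ for $j\in P$ and vanishes otherwise, and $(\psi')^2=X^2(1-\psi^2)\cos^2\theta$. If $\sigma$ is the mean of $\psi^2$, Parseval's identity gives
\[
\sum_{j\in P}J_j(X)^2=\sigma,\qquad\qquad\sum_{j\in P}j^2J_j(X)^2\leq X^2\min\{1-\sigma,\tfrac12\}.
\]
Hence $\mathcal I_l(X)\leq X\sqrt{\sigma(1-\sigma)}\leq X/2$ by the Cauchy--Schwarz inequality. Since $|j|\leq j^2/(k+1)$ for $|j|>l$, we also have $\mathcal I_l(X)\leq X^2/(2k+2)$. We insert these bounds into \eqref{e:CS} and use
\[
\int_0^\infty\frac{\dd\rho}{p_a(\rho)}=\frac{\pi}{2a}\Re\frac1{\sqrt{1+\ii a}}<\frac\pi{2a},\qquad\qquad
\int_0^\infty\frac{\rho\,\dd\rho}{p_a(\rho)}=\frac12\int_{-1}^\infty\frac{\dd t}{t^2+a^2}<\frac\pi{2a}.\qedhere
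\]
\end{proof}

\subsection{Bifurcation points}

Let $\Delta_k=\partial_r^2+r^{-1}\partial_r-k^2r^{-2}$, and let $\phi_\pm$ be non-zero real solutions of $(\Delta_k+1\pm\eps)\phi_\pm=0$ that are bounded at $r=0$. We set
\begin{equation}\label{def:W}
\beta:=\sqrt{1+\ii\eps},\qquad h(r):=H^{(1)}_k(\beta r),\qquad W_\pm:=\phi_\pm(R)h'(R)-\phi_\pm'(R)h(R),
\end{equation}
where $H^{(1)}_k$ is the Hankel function and $\Im\beta>0$. The criterion in the next lemma is that of \cite[Lemma 2.3]{HLT}. We rederive it in Appendix~\ref{app:proofs} in order to obtain the bound on the dimension.

\begin{lem}\label{lem:match}
For all $R,\eps>0$ and $k\in\N_0$, the mode-$k$ functions in $\ker\cL_\eps$ form a space of dimension at most one. It is non-trivial if and only if $\Re(W_+\overline{W_-})=0$.
\end{lem}

\begin{lem}\label{lem:points}
For all $R>0$ and $k\in\N_0$, the mode-$k$ bifurcation points form a sequence $\eps_{k,1}<\eps_{k,2}<\dots\to\infty$. Furthermore,
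\begin{enumerate}[label=(\roman*)]
\item $\eps_{k,1}\geq2/(\pi R_k)$, so each bounded interval contains $\eps_{k,n}$ for only finitely many pairs $(k,n)$;
\item $\eps_{k,n}\leq\eps_{k+2,n}\leq\eps_{k,n+1}$; and
\item each $\eps_{k,n}$ is a non-increasing real-analytic function of $R\in(0,\infty)$.
\end{enumerate}
\end{lem}
\begin{proof}
The Hankel transform identifies the mode-$k$ functions in $H^2$ with the space $D=L^2((1+\rho^4)\rho\,\dd\rho)$, which does not depend on $k$. For $g\in D$ let $b_k(g)=\int_0^R\mathcal H_k[g]^2\,r\,\dd r$. This is a non-negative compact quadratic form of infinite rank. The Birman--Schwinger eigenvalues
\begin{equation}\label{def:mu}
\mu_{k,n}(\eps):=\max_{\substack{Z\subset D\\ \dim Z=n}}\ \min_{g\in Z\setminus\{0\}}\ \frac{2\eps^2\,b_k(g)}{\int_0^\infty p_\eps\,g^2\rho\,\dd\rho}
\end{equation}
are therefore positive and decrease to zero as $n\to\infty$. The dimension of the mode-$k$ kernel of $\cL_\eps$ is the number of indices $n$ with $\mu_{k,n}(\eps)=1$.

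The quotient in \eqref{def:mu} is continuous in $(\eps,R)$, uniformly in $g$. It is non-decreasing in $R$, and strictly increasing in $\eps$ when it is positive. Hence $\mu_{k,n}$ has the same properties. Lemma~\ref{lem:mass} gives $\mu_{k,n}(\eps)\leq\pi\eps R_k/2$, and test functions supported in $B_R$ show that $\mu_{k,n}(\eps)\to2$ as $\eps\to\infty$. So $\mu_{k,n}(\eps)=1$ has exactly one solution $\eps_{k,n}$. It satisfies (i), is continuous and non-increasing in $R$, and tends to infinity with $n$. By Lemma~\ref{lem:match} it is strictly increasing in $n$.

To prove (ii), let $j=k+1$ and $\zeta(r)=\int_0^\infty J_j(\rho r)g(\rho)\,\dd\rho$. Since $\rho g\in L^1(0,\infty)$, we have $\zeta\in C^1[0,\infty)$ and $\zeta(0)=0$. By \eqref{e:rec}, $\mathcal H_{j\mp1}[g]=j\zeta/r\pm\zeta'$, and so
\begin{equation}\label{e:rankone}
b_k(g)-b_{k+2}(g)=4j\int_0^R\zeta\zeta'\,\dd r=2j\,\zeta(R)^2 .
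\end{equation}
Thus $b_{k+2}\leq b_k$, with equality on a subspace of codimension one. It follows from \eqref{def:mu} that $\mu_{k,n+1}\leq\mu_{k+2,n}\leq\mu_{k,n}$, which gives (ii).

It remains to prove analyticity. Fix $R$, let $\eps_0=\eps_{k,n}$, and let $u_0$ span the mode-$k$ kernel. As in \cite[Lemma 3.2]{HLT},
\begin{equation}\label{e:transv}
\langle\partial_\eps\cL_{\eps_0}u_0,u_0\rangle=\frac2{\eps_0}\|(1+\Delta)u_0\|^2>0 .
\end{equation}
Since $\cL_{\eps_0}$ is symmetric and Fredholm of index zero, the map
\begin{equation}\label{e:border}
(\dot\eps,\dot w)\mapsto\dot\eps\,\partial_\eps\cL_{\eps_0}u_0+\cL_{\eps_0}\dot w,\qquad\qquad\dot\eps\in\R,\quad\dot w\perp u_0,
\end{equation}
is an isomorphism in mode $k$. Rescaling space by $R$ turns $\cL_\eps$ into $-(1+R^{-2}\Delta)^2-\eps^2+2\eps^2\mathbf 1_{B_1}$, which is analytic in $(R,\eps)$. The implicit function theorem therefore gives an analytic curve $R\mapsto\eps(R)$ of mode-$k$ bifurcation points through $\eps_0$. As the $\eps_{k,m}$ are continuous and strictly ordered in $m$, this curve is $\eps_{k,n}$.
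\end{proof}

To separate the analytic functions $\eps_{k,n}(R)$ from one another we let $R\to\infty$. The leading term, found in \cite[Lemma 2.4]{HLT}, does not depend on $k$, and two further orders are needed. These are calculated in Appendix~\ref{app:proofs}.

\begin{lem}\label{lem:asym}
Fix $n\in\N$ and $k,l\in\N_0$ with $l-k$ even, and let $t_n=(n-\frac12)\pi$. As $R\to\infty$,
\begin{align}
\eps_{k,n}&=\frac{t_n}R-(-1)^{k+n}\,\frac{t_n\cos2R}{2R^2}+\mathcal O(R^{-3}),\label{e:asym1}\\
\eps_{l,n}-\eps_{k,n}&=\frac{(l^2-k^2)\,t_n}{2R^3}\left(1+(-1)^{k+n}\sin2R\right)+\mathcal O(R^{-4}).\label{e:asym2}
\end{align}
\end{lem}

\begin{thm}[Simplicity and the primary bifurcation]\label{thm:spec}\
\begin{enumerate}[label=(\alph*)]
\item For each $(k,n)$, the kernel of $\cL_{\eps_{k,n}}$ in $X^4_1$ is one-dimensional for all $R$ outside a locally finite subset of $(0,\infty)$. Hence there is a countable set $\mathcal R$ such that this holds for all $(k,n)$ whenever $R\notin\mathcal R$.
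\item For every $R>0$ the smallest bifurcation point is $\min\{\eps_{0,1},\eps_{1,1}\}$. Moreover,
\[
\eps_{0,1}-\eps_{1,1}=\frac{\pi\cos2R}{2R^2}+\mathcal O(R^{-3})\qquad\text{as $R\to\infty$},
\]
so the spot and the dipole exchange places at radii $R=\frac\pi4+\frac{j\pi}2+\mathcal O(j^{-1})$ for all large $j\in\N$.
\end{enumerate}
\end{thm}
\begin{proof}
The operator $\cL_\eps$ preserves angular modes. By Lemma~\ref{lem:match}, the kernel in (a) is therefore one-dimensional unless $\eps_{k,n}=\eps_{l,m}$ for some $(l,m)\neq(k,n)$. For a fixed such pair, $\eps_{l,m}-\eps_{k,n}$ is non-zero at $R=j\pi$ for large $j\in\N$. This follows from the first term of \eqref{e:asym1} if $m\neq n$, from the second term if $m=n$ and $l-k$ is odd, and from \eqref{e:asym2} otherwise. By analyticity, the zeros of this difference are isolated in $(0,\infty)$. By Lemma~\ref{lem:points}(i) and monotonicity in $R$, only finitely many pairs $(l,m)$ contribute zeros in a given compact interval of radii. This proves (a). Part (b) follows from Lemma~\ref{lem:points}(ii) and \eqref{e:asym1}.
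\end{proof}

\section{Bifurcation results}\label{s:bif}

We first attach a global curve to each bifurcation point (\S\ref{s:loc}). We then study the compactness of these curves (\S\ref{s:glob}) and, for odd $f$, the continua of non-axisymmetric solutions (\S\ref{s:odd}).

\subsection{Local bifurcation and continuation}\label{s:loc}

We call $(k,n)$ \textit{admissible} if the kernel of $\cL_{\eps_{k,n}}$ in $X^4_k$ is one-dimensional, and we write $u_{k,n}$ for a mode-$k$ kernel element with $\|u_{k,n}\|=1$. All pairs are admissible when $R\notin\mathcal R$. The construction below follows \cite{CR} and \cite[Theorems 3.3 and 3.9]{HLT}, except that we continue in the amplitude. This means that we do not need $\dd_u\sF$ to be invertible anywhere on the local branch.

\begin{thm}[Global curves]\label{thm:curve}
Let $R>0$.
\begin{enumerate}[label=(\alph*)]
\item For every $(k,n)$ there is an admissible pair $(l,m)$ with $\eps_{l,m}=\eps_{k,n}$ and $X^4_l\subseteq X^4_k$.
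\item If $(k,n)$ is admissible, an analytic branch of solutions $(\eps,u)=(\eps_{k,n}+\mathcal O(\lambda),\,\lambda u_{k,n}+\mathcal O(\lambda^2))$ bifurcates from $(\eps_{k,n},0)$. It is contained in a maximal, locally analytic curve of solutions
\[
\cC_{k,n}=\{(\cE(s),v(s)):s\in\R\}\subset(0,\infty)\times X^4_k .
\]
In each direction $s\to\pm\infty$, either $\cE+\cE^{-1}+\|v\|_{H^4}\to\infty$, or the curve loses compactness, or it forms a closed loop, in the sense of Theorem~\ref{thm:CWW}.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Only finitely many $l\in k\N_0$ have $\eps_{k,n}$ as a mode-$l$ bifurcation point. We choose $l=0$ if it is among them, and the largest one otherwise.

(b) Write $\eps_0=\eps_{k,n}$ and $u_0=u_{k,n}$. For $w\in X^4_k$ orthogonal to $u_0$, the map
\[
\mathscr G(\lambda,\eps,w)=\lambda^{-1}\sF(\eps,\lambda(u_0+w))
\]
extends analytically to $\lambda=0$. Its derivative in $(\eps,w)$ at $(0,\eps_0,0)$ is \eqref{e:border}, which is an isomorphism onto $X^0_k$ by admissibility and \eqref{e:transv}. The implicit function theorem gives the local branch.

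Now consider $\sF(\eps,\lambda u_0+z)$, with parameter $\lambda$ and unknowns $\eps>0$ and $z\perp u_0$. Its derivative in $(\eps,z)$ is everywhere Fredholm of index zero, because it differs from $\dd_u\sF$ by an operator of rank at most one once we identify $\R$ with $\R u_0$. On the local branch this derivative is $(\dot\eps,\dot z)\mapsto\dd_{(\eps,w)}\mathscr G\,(\lambda\dot\eps,\dot z)$, which is an isomorphism for small $\lambda\neq0$. We apply Theorem~\ref{thm:CWW} at one such point. By maximality, the resulting curve contains the whole local branch.
\end{proof}

Under Hypothesis 1 of~\cite{HLT}, maximality shows that $\cC_{k,n}$ is the curve constructed there (cf.\ \cite[Remark 3.10(i)]{HLT}). If $l>k\geq1$, then $\cC_{k,n}$ does not lie in $(0,\infty)\times X^4_l$. Hence there are infinitely many distinct non-axisymmetric curves when $R\notin\mathcal R$.

We call a solution in $X^4_k$ \textit{non-degenerate} if $\dd_u\sF:X^4_k\to X^0_k$ is an isomorphism there. We will need three consequences of analyticity.

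\begin{lem}\label{lem:analytic}
Let $(k,n)$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item If a bounded linear map of $(\cE(s),v(s))$ is constant on a non-empty open interval of values of $s$, then it is constant on $\R$.
\item If $\cE$ is not constant, then $(\cE(s),v(s))$ is non-degenerate for all but countably many $s$.
\item If two curves $\cC_{k,n}$ and $\cC_{k,m}$ share a non-degenerate point, then they coincide.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The set of $s$ near which the map is identically equal to the given constant is open. It is also closed, by local analytic reparametrisation.

(ii) Near its base point the curve lies on the local branch, so by (i) the function $\eps(\lambda)$ is not constant on that branch. Choose a small $\lambda\neq0$ with $\eps'(\lambda)\neq0$. By the previous proof, the full derivative $\dd\sF$ has a one-dimensional kernel at this point, spanned by the tangent $(\eps'(\lambda),u'(\lambda))$. Hence $\dd_u\sF$ is injective there, and the point is non-degenerate.

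In a local analytic parameter, the degenerate points are the zeros of an analytic Lyapunov--Schmidt determinant. The set of $s$ near which all points are degenerate is thus open and closed, and so it is empty. Therefore the degenerate values of $s$ are isolated.

(iii) Let $\cC$ be the curve given by Theorem~\ref{thm:CWW} at the shared point, with parameter $\eps$. By maximality it contains both curves. It then contains both of their base points, and so is contained in each of them.
\end{proof}

\subsection{Compactness of global branches}\label{s:glob}

We begin with a compactness criterion of a standard type (cf.\ \cite{RS}). It includes a cut-off for later use in \S\ref{s:odd}.

\begin{lem}\label{lem:tight}
Let $\eps_j\to\eps>0$, and let $\chi_j:\R^2\to[0,1]$ be measurable with $\chi_j\to\chi$ pointwise. Let $u_j$ be bounded in $H^4$ and satisfy $\cL_{\eps_j}u_j+\chi_jf(u_j)=0$. Suppose there are $\delta,T>0$ such that $|f'|\leq\eps^2/2$ on $[-\delta,\delta]$ and $|u_j|\leq\delta$ outside $B_T$ for all $j$. Then a subsequence converges in $H^4$ to a solution of $\cL_\eps u+\chi f(u)=0$.
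\end{lem}
\begin{proof}
Along a subsequence, $u_j\to u$ weakly in $H^4$ and locally uniformly. The limit solves the stated equation, and $|u|\leq\delta$ outside $B_T$. The difference $w_j=u_j-u$ satisfies
\[
[(1+\Delta)^2+\eps^2]w_j=(\eps^2-\eps_j^2)(1-2V)u_j+2\eps^2Vw_j+(\chi_j-\chi)f(u)+\chi_j\big(f(u_j)-f(u)\big).
\]
The first three terms on the right tend to zero in $L^2$. The last tends to zero in $L^2(B_T)$ and is bounded by $\frac12\eps^2|w_j|$ elsewhere. Since $\eps^2\|w_j\|\leq\|[(1+\Delta)^2+\eps^2]w_j\|$, this contribution can be absorbed on the left, and so $w_j\to0$ in $H^4$.
\end{proof}

\begin{cor}\label{cor:escape}
Let $(\eps_j,u_j)$ solve \eqref{e:SH}, with $\eps_j\to\eps>0$ and $u_j$ bounded in $H^4$. Suppose that $u_j$ has no convergent subsequence. Then, along a subsequence, there are points $|\mathbf x_j|\to\infty$ such that $u_j(\cdot+\mathbf x_j)$ converges locally uniformly to a non-zero solution $w\in H^4$ of
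\begin{equation}\label{e:hom}
(1+\Delta)^2w+\eps^2w=f(w).
\end{equation}
In particular, $\eps^2<M$.
\end{cor}
\begin{proof}
Choose $\delta>0$ with $|f'|\leq\eps^2/2$ on $[-\delta,\delta]$. Each $u_j$ vanishes at infinity, so Lemma~\ref{lem:tight} with $\chi_j\equiv1$ forces $|u_j(\mathbf x_j)|>\delta$ along a subsequence with $|\mathbf x_j|\to\infty$. A further subsequence of the translates converges weakly in $H^4$ and locally uniformly. Its limit $w$ solves \eqref{e:hom} and has $|w(0)|\geq\delta$. Finally, $\eps^2\|w\|^2<Q_\eps(w)=\langle f(w),w\rangle\leq M\|w\|^2$.
\end{proof}

For dissipative $f$ we can now describe the entire solution set in the range $\eps>\sqrt M$.

\begin{lem}\label{lem:slab}
Let $f$ be dissipative and $\sqrt M<\eps_1\leq\eps_2$. Let $\mathcal S$ be the set of all solutions of \eqref{e:SH} in $[\eps_1,\eps_2]\times H^4$.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal S$ is compact.
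\item For each $\eps\in[\eps_1,\eps_2]$ and $k\in\N_0$, the set of solutions $u\in X^4_k$ has finitely many connected components.
\item There is $k_0\in\N$ such that, if $(\eps,u)\in\mathcal S$ and $u\in X^4_k$ with $k\geq k_0$, then $u$ is axisymmetric.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Testing \eqref{e:SH} with $u$ gives
\[
\|(1+\Delta)u\|^2+(\eps_1^2-M)\|u\|^2\leq\int_{\R^2}\big(2\eps_2^2Vu^2+uf(u)-Mu^2\big)\,\dd\mathbf x\leq\pi R^2\sup_{t\in\R}\big(2\eps_2^2t^2+tf(t)\big),
\]
because the integrand is non-positive outside $B_R$. The supremum is finite by dissipativity. So the solutions are bounded in $H^2$, hence in $L^\infty$, and hence in $H^4$ by the equation. Compactness follows from Corollary~\ref{cor:escape}.

(ii) By analytic Lyapunov--Schmidt reduction, this set is locally homeomorphic to the zero set of a finite-dimensional real-analytic map. Such sets are locally connected~\cite[\S2]{BM}, and a compact, locally connected space has finitely many components.

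(iii) Let $(\eps,u)\in\mathcal S$ and let $\tilde u$ be any rotation of $u$. Then $(\eps,\tilde u)\in\mathcal S$, and $w=u-\tilde u$ solves
\[
[(1+\Delta)^2+\eps^2]w=(2\eps^2V+c)\,w,\qquad\qquad c:=\int_0^1f'\big(\tau u+(1-\tau)\tilde u\big)\,\dd\tau .
\]
By (i), the solutions in $\mathcal S$ are uniformly bounded and vanish uniformly at infinity. Set $a^2=\eps_1^2/2$. There are constants $T\geq R$ and $\Lambda$, depending only on $\mathcal S$, such that $|c|\leq a^2$ outside $B_T$ and $2\eps_2^2+|c|\leq\Lambda$ everywhere. If $u\in X^4_k$ with $k\ge1$, the angular modes of $w$ are non-zero multiples of $k$, since the axisymmetric parts cancel. Testing with $w$ and using Lemma~\ref{lem:mass}, we obtain
\[
Q_a(w)\leq\Lambda\|w\|^2_{L^2(B_T)}\leq\frac{\pi\Lambda T^2}{4a(k+1)}\,Q_a(w).
\]
Hence $w=0$ whenever $k+1>\pi\Lambda T^2/(4a)$.
\end{proof}

The same local estimate gives an explicit value of $\eps$ at which there are no non-trivial solutions.

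\begin{lem}\label{lem:barrier}
Let $k\in\N_0$ satisfy $\pi^2R_k^2M\leq1$, and set $\hat\eps_k:=\sqrt2/(\pi R_k)$. Then $\sqrt M<\hat\eps_k<\eps_{l,1}$ for all $l\geq k$. If $\sF(\hat\eps_k,u)=0$ and $u$ contains only angular modes $|l|\geq k$, then $u=0$.
\end{lem}
\begin{proof}
Let $a=1/(\pi R_k)$, so that $a^2\geq M$ and $\hat\eps_k^2=2a^2$. The inequalities follow from this and Lemma~\ref{lem:points}(i). If $u\neq0$, then testing with $u$ and applying Lemma~\ref{lem:mass} gives the contradiction
\[
Q_a(u)\leq Q_{\hat\eps_k}(u)-\langle f(u),u\rangle=4a^2\|u\|^2_{L^2(B_R)}<\pi aR_k\,Q_a(u)=Q_a(u).\qedhere
\]
\end{proof}

We can now state our main theorem.

\begin{thm}[Global bifurcation]\label{thm:Global}
Let $f$ be dissipative and $R>0$, and consider the curves $\cC_{k,n}$ for all admissible pairs $(k,n)$.
\begin{enumerate}[label=(\alph*)]
\item If $\inf_s\cE(s)>\sqrt M$, then $\cC_{k,n}$ does not lose compactness. Either it forms a closed loop, or $\cE(s)\to\infty$ as $s\to\pm\infty$.
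\item For every $E>0$, only finitely many distinct curves meet $\{\eps\leq E\}$. In particular, (a) applies to all but finitely many curves.
\item If $\pi^2R_0^2M\leq1$, and so in particular if $\pi^2R^2M\leq1$, then every curve lies in $\{\eps>\hat\eps_0\}$ and (a) applies to all of them.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Lemma~\ref{lem:slab}(i), the part of the curve with $\eps\leq E$ is relatively compact in $(0,\infty)\times X^4_k$ for every $E$. This excludes loss of compactness. It also shows that $\cE+\cE^{-1}+\|v\|_{H^4}\to\infty$ is possible only if $\cE\to\infty$. The claim follows from Theorem~\ref{thm:curve}.

(b) Fix $\eps_2>\eps_1>\max\{E,\sqrt M\}$. Only finitely many pairs have $\eps_{k,n}\leq\eps_2$. Along any other curve that meets $\{\eps\leq E\}$, the function $\cE$ takes every value in $[\eps_1,\eps_2]$. We call such a curve \textit{crossing}, and we must show that there are finitely many of them.

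Let $k_0$ be as in Lemma~\ref{lem:slab}(iii), and suppose that $\cC_{k,n}$ is crossing with $k\geq k_0$. Then $\cE(s)\in(\eps_1,\eps_2)$ on an open interval, and on this interval the non-axisymmetric part of $v(s)$ vanishes. By Lemma~\ref{lem:analytic}(i) it vanishes for all $s$. This is impossible, since the curve contains the solutions $\lambda u_{k,n}+\mathcal O(\lambda^2)$. So every crossing curve has $k<k_0$.

There are at most countably many crossing curves, and $\cE$ is non-constant on each. By Lemma~\ref{lem:analytic}(ii), we can choose $\hat\eps\in(\eps_1,\eps_2)$ such that every point of a crossing curve with $\eps=\hat\eps$ is non-degenerate. Fix $k<k_0$. A non-degenerate solution at $\hat\eps$ is isolated among the solutions in $X^4_k$ at $\hat\eps$, so there are finitely many of them by Lemma~\ref{lem:slab}(ii). Every crossing curve $\cC_{k,n}$ contains one of these points, and distinct curves cannot share one by Lemma~\ref{lem:analytic}(iii). This proves (b).

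(c) By Lemma~\ref{lem:barrier}, each curve contains a point with $\eps>\hat\eps_0$, and it can meet $\{\eps=\hat\eps_0\}$ only at $(\hat\eps_0,0)$. As $\cL_{\hat\eps_0}$ is invertible, all solutions near that point are trivial. If the curve met it, $v$ would vanish on an open interval, and hence identically by Lemma~\ref{lem:analytic}(i). This is false on the local branch.
\end{proof}

\subsection{Unbounded continua for odd nonlinearities}\label{s:odd}

Let $f$ be odd and $k\in\N$. Then $\sF(\eps,\cdot)$ maps $Y^4_k$ to $Y^0_k$, where
\[
Y^m_k:=\left\{u\in H^m(\R^2):\ u(r,\theta+\tfrac\pi k)=-u(r,\theta)\right\}.
\]
The angular modes in $Y^m_k$ are the odd multiples of $k$, so no non-zero element is axisymmetric. We impose no reflection symmetry, so that the rotation group $SO(2)$ acts on $Y^m_k$.

Let $\Sigma_k$ consist of the solutions $(\eps,u)\in(0,\infty)\times Y^4_k$ of \eqref{e:SH} with $u\neq0$, together with the points $(\eps_{l,m},0)$ for which $l$ is an odd multiple of $k$. Let $\cK_{k,n}$ be the connected component of $(\eps_{k,n},0)$ in $\Sigma_k$. We will use the following observation, in which $0\leq\chi_j\leq1$ and $\eps>0$:
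\begin{equation}\label{e:trivial}
\cL_{\eps_j}u_j+\chi_jf(u_j)=0,\quad u_j\in Y^4_k\setminus\{0\},\quad(\eps_j,u_j)\to(\eps,0)\qquad\Longrightarrow\qquad(\eps,0)\in\Sigma_k .
\end{equation}
Indeed, otherwise $\cL_\eps:Y^4_k\to Y^0_k$ is invertible, and $\|u_j\|_{H^4}\leq C\|f(u_j)\|\leq C'\|u_j\|_{H^4}^2$ for large $j$, which is absurd. In particular, $\Sigma_k$ and $\cK_{k,n}$ are closed in $(0,\infty)\times Y^4_k$.

\begin{thm}[Unbounded continua]\label{thm:odd}
Let $f$ be odd and $R>0$.
\begin{enumerate}[label=(\alph*)]
\item For all $k,n\in\N$, the continuum $\cK_{k,n}$ is not compact.
\item If $f$ is dissipative, the projection of $\cK_{k,n}$ to the $\eps$-axis contains $[\eps_{k,n},\infty)$ whenever $\pi^2R_k^2M\leq1$, and in any case for all but finitely many $(k,n)\in\N^2$.
\end{enumerate}
\end{thm}
\begin{proof}
The nonlinearity is not a compact operator on $\R^2$, so we cut it off, apply Theorem~\ref{thm:Ryb}, and then remove the cut-off.

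\textit{Step 1: the truncated problem.} For $j\in\N$ let $\chi_j$ be the indicator function of $B_j$, and consider
\begin{equation}\label{e:trunc}
\cL_\eps u+\chi_jf(u)=0,\qquad\qquad(\eps,u)\in(0,\infty)\times Y^4_k .
\end{equation}
The isomorphism $S_\eps=[(1+\Delta)^2+\eps^2]^{-1/2}:Y^0_k\to Y^2_k$ depends smoothly on $\eps$. Writing $\eps=\mathrm e^\lambda$, $u=S_\eps w$ and $F(t)=\int_0^tf$, we define
\[
\Phi(\lambda,w)=\tfrac12\|w\|^2-\int_{\R^2}\big(\eps^2Vu^2+\chi_jF(u)\big)\,\dd\mathbf x,\qquad\qquad(\lambda,w)\in\R\times Y^0_k .
\]
This functional is $C^2$ and $SO(2)$-invariant, with
\[
\nabla_w\Phi=w-S_\eps\big(2\eps^2Vu+\chi_jf(u)\big).
\]
The second term is completely continuous, as $V$ and $\chi_j$ have bounded support. Critical points satisfy $u=S_\eps^2(2\eps^2Vu+\chi_jf(u))$, so $(\lambda,w)\mapsto(\eps,u)$ is a homeomorphism from the critical set onto the solution set of \eqref{e:trunc}.

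The Hessian at $w=0$ is $I-2\eps^2S_\eps VS_\eps$. The non-zero eigenvalues of $2\eps^2S_\eps VS_\eps$ are the numbers $\mu_{l,m}(\eps)$ of \eqref{def:mu}, with $l$ an odd multiple of $k$. Each pair $(l,m)$ contributes a plane of eigenfunctions with angular parts $\cos l\theta$ and $\sin l\theta$. In the notation of Theorem~\ref{thm:Ryb}, we thus have $m_l(\lambda)=\#\{m:\eps_{l,m}<\mathrm e^\lambda\}$ for these $l$, and $m_l=0$ for all others. Every $m_l$ is non-decreasing, and $m_k$ jumps at $\log\eps_{k,n}$, so \eqref{e:sum} cannot hold. Hence the closure of the non-trivial solutions of \eqref{e:trunc} has a component $\cK^j\ni(\eps_{k,n},0)$ on which $\eps+\eps^{-1}+\|u\|_{H^4}$ is unbounded.

\textit{Step 2: proof of (a).} Suppose that $\cK=\cK_{k,n}$ is compact. Let $\eps_-=\frac12\min_\cK\eps$, and choose $\delta>0$ with $|f'|\leq\eps_-^2/2$ on $[-\delta,\delta]$. By compactness there is $T$ such that $|u|\leq\delta/2$ outside $B_T$ for all $(\eps,u)\in\cK$. Let $\mathcal N$ be the closed $\eta$-neighbourhood of $\cK$ in $\R\times Y^4_k$. We take $\eta>0$ so small that every $(\eps,u)\in\mathcal N$ has $\eps\geq\eps_-$ and $|u|\leq\delta$ outside $B_T$.

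By Lemma~\ref{lem:tight}, each set $\cK^j\cap\mathcal N$ is compact. Their union is relatively compact by the same lemma, since any sequence of indices $j$ has a subsequence that is constant or tends to infinity. Each $\cK^j$ is connected and leaves $\mathcal N$. Therefore the component $\Gamma_j$ of $(\eps_{k,n},0)$ in $\cK^j\cap\mathcal N$ contains a point at distance $\eta$ from $\cK$. Otherwise, Whyburn's separation lemma (see~\cite{Rab}) would give an open and closed subset of $\cK^j\cap\mathcal N$ containing $\Gamma_j$ and no such point, and this subset would disconnect $\cK^j$.

A subsequence of the continua $\Gamma_j$ converges in the Hausdorff metric to a compact connected set $\Gamma$. This set contains $(\eps_{k,n},0)$ and a point at distance $\eta$ from $\cK$. Every point of $\Gamma$ is a limit of non-trivial solutions of \eqref{e:trunc} with $j\to\infty$. It therefore solves \eqref{e:SH}, and it lies in $\Sigma_k$ by \eqref{e:trivial}. Hence $\Gamma\subseteq\cK$, a contradiction.

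\textit{Step 3: proof of (b).} Since $\cK_{k,n}$ is connected, it suffices to show that $\eps$ is unbounded on it. Call $(k,n)$ \textit{bad} if it is not. By (a) and Lemma~\ref{lem:slab}(i), a bad pair satisfies
\begin{equation}\label{e:bad}
\inf_{\cK_{k,n}}\eps\leq\sqrt M .
\end{equation}
If $\pi^2R_k^2M\leq1$, Lemma~\ref{lem:barrier} shows that $\Sigma_k$ has no point with $\eps=\hat\eps_k$, where $\sqrt M<\hat\eps_k<\eps_{k,n}$. So $(k,n)$ is not bad. As $R_k\to0$, this covers all but finitely many $k$.

Fix one of the remaining $k$, and choose $\hat\eps>\sqrt M$ which is not a bifurcation point. The proof of Lemma~\ref{lem:slab}(ii) applies equally in $Y^4_k$, and $u=0$ is an isolated solution at $\hat\eps$. Hence only finitely many components of $\Sigma_k$ meet $\{\eps=\hat\eps\}$. If $(k,n)$ is bad and $\eps_{k,n}>\hat\eps$, then $\cK_{k,n}$ is one of these components by \eqref{e:bad}. Those on which $\eps$ is bounded contain only finitely many of the points $(\eps_{k,n},0)$. So $(k,n)$ is bad for only finitely many $n$.
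\end{proof}

\section{Discussion}\label{s:discuss}

We have removed the spectral hypothesis from the existence theory of~\cite{HLT}. For dissipative nonlinearities we have reduced its four global alternatives to two, for all but finitely many curves, and for all curves when $\pi^2R^2M\leq1$. For odd dissipative nonlinearities we have obtained infinitely many bifurcation points from which non-axisymmetric patterns continue to $\eps=\infty$.

We do not settle the compactness problem for the finitely many exceptional curves that may exist when $\pi^2R^2M>1$. Some exceptions to Result~\ref{rslt:2} should be expected, since the computations in~\cite{HLT} for $f(u)=1.6u^2-u^3$ and $R=2.8$ show a dipole branch approaching $\eps=0$. Corollary~\ref{cor:escape} shows that an exceptional curve can lose compactness only at some $\eps<\sqrt M$, by shedding a localised solution of the homogeneous equation. Whether this ever happens remains open.

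Theorem~\ref{thm:odd} is a statement about continua. These may contain patterns with no reflection symmetry, and the theorem does not prevent the curve $\cC_{k,n}$ itself from being a closed loop. Oddness is used to remove the axisymmetric modes, each of which would reverse the sign of the subsequent bifurcation indices. It would be interesting to find a substitute for this symmetry in the quadratic--cubic equation.

\appendix
\section{Bifurcation theorems}\label{app:bif}

The first theorem is the analytic global implicit function theorem of Chen, Walsh and Wheeler \cite[Theorem B.1]{CWW}, which builds on the theory of Dancer and of Buffoni and Toland~\cite{BT}. We state it in the case where the Fredholm property holds everywhere.

\begin{thm}[Global continuation]\label{thm:CWW}
Let $X,Y$ be Banach spaces, let $U\subseteq\R\times X$ be open, and let $\mathscr H:U\to Y$ be real-analytic with $\dd_x\mathscr H$ Fredholm of index zero throughout $U$. Suppose that $\mathscr H(\lambda_*,x_*)=0$ and that $\dd_x\mathscr H[\lambda_*,x_*]$ is an isomorphism. Then there is a continuous curve $\cC=\{(\lambda(s),x(s)):s\in\R\}\subseteq\mathscr H^{-1}(0)$ through the base point $(\lambda_*,x_*)$ with the following properties.
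\begin{enumerate}[label=(\alph*)]
\item Near each $s$, the curve can be reparametrised to be real-analytic.
\item (Maximality) Every locally real-analytic curve in $\mathscr H^{-1}(0)$ through $(\lambda_*,x_*)$ is contained in $\cC$.
\item Let $N(s)=|\lambda(s)|+\|x(s)\|_X+\operatorname{dist}((\lambda(s),x(s)),\partial U)^{-1}$. In each direction $s\to\pm\infty$, one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item (blow-up) $N(s)\to\infty$;
\item (loss of compactness) there is a sequence $s_j\to\pm\infty$ with $N(s_j)$ bounded such that $(\lambda(s_j),x(s_j))$ has no convergent subsequence; or
\item (closed loop) the parametrisation is periodic.
\end{enumerate}
\end{enumerate}
\end{thm}

The second theorem is the Rabinowitz alternative for the degree of $SO(2)$-equivariant gradient maps~\cite{Ryb94,GR}; see also \cite[Theorem 4.2]{RSS}. We state it for representations with no fixed vectors. In that case the $\mathbb Z_l$-coordinate of the degree of an invertible Hessian is the number $m_l$ below, up to one overall sign convention (see~\cite{FRR}). Thus \eqref{e:sum} says that the bifurcation indices along a bounded continuum sum to zero.

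\begin{thm}[Equivariant Rabinowitz alternative]\label{thm:Ryb}
Let $H$ be a separable Hilbert space with an orthogonal action of $SO(2)$ that fixes no non-zero vector. Let $\Phi\in C^2(\R\times H)$ be invariant, with $\nabla_w\Phi(\lambda,0)=0$ and with $(\lambda,w)\mapsto w-\nabla_w\Phi(\lambda,w)$ completely continuous. Suppose that $\nabla^2_w\Phi(\lambda,0)$ is invertible outside a locally finite set of $\lambda$. For $l\in\N$, let $m_l(\lambda)$ be the multiplicity, in its negative spectral subspace, of the two-dimensional representation in which the angle $\varphi$ acts as rotation by $l\varphi$.

If some $m_l$ jumps at $\lambda_0$, then $(\lambda_0,0)$ lies in the closure of $\{(\lambda,w):\nabla_w\Phi=0,\ w\neq0\}$. Its connected component $\cK$ in this closure is either unbounded or satisfies
\begin{equation}\label{e:sum}
\sum_{(\lambda,0)\in\cK}\big(m_l(\lambda+0)-m_l(\lambda-0)\big)=0\qquad\text{for all $l\in\N$.}
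\end{equation}
\end{thm}

\section{Additional proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $v(r)\cos(k\theta)\in\ker\cL_\eps$. Then $(1+\Delta_k)^2v=\eps^2v$ for $r<R$ and $(1+\Delta_k)^2v=-\eps^2v$ for $r>R$. Regularity at the origin and square integrability give
\[
\begin{aligned}
v&=a_+\phi_++a_-\phi_-,&\qquad(1+\Delta_k)v&=-\eps(a_+\phi_+-a_-\phi_-),&\qquad&r<R,\\
v&=\Re(ch),&(1+\Delta_k)v&=\eps\Im(ch),&&r>R,
\end{aligned}
\]
with $a_\pm\in\R$ and $c\in\mathbb C$. Such a function defines an element of $H^4$ exactly when $v$ and $(1+\Delta_k)v$ are $C^1$ at $r=R$. Set $\tilde c=(1+\ii)c$. The matching conditions say that, at $r=R$, $2a_+\phi_+$ has the same value and derivative as $\Re(\tilde ch)$, and $2a_-\phi_-$ has the same value and derivative as $\Im(\tilde ch)$. Since $(\phi_\pm(R),\phi'_\pm(R))\neq(0,0)$, suitable $a_\pm$ exist, and are then unique, if and only if
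\begin{equation}\label{e:matchc}
\Re(\tilde c\,W_+)=0,\qquad\qquad\Im(\tilde c\,W_-)=0.
\end{equation}
Multiplying $(\Delta_k+1+\ii\eps)h=0$ by $r\overline h$ and integrating over $(R,\infty)$, we find
\[
R\,\Im\big(h'(R)\overline{h(R)}\big)=\eps\int_R^\infty|h|^2\,r\,\dd r>0 .
\]
So $h(R)$ and $h'(R)$ are linearly independent over $\R$, and $W_\pm\neq0$. Each condition in \eqref{e:matchc} therefore confines $\tilde c$ to a real line. The two lines agree if and only if $\Re(W_+\overline{W_-})=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:asym}]
Let $q=k^2-\frac14$ and $y(z)=\sqrt{\pi z/2}\,H^{(1)}_k(z)$. Hankel's expansion~\cite[\S10.17]{DLMF} gives
\[
y(z)=\exp\Big(\ii\vartheta(z)+\frac q{4z^2}+\mathcal O(z^{-3})\Big),\qquad
\frac{y'(z)}{y(z)}=\ii\Big(1-\frac q{2z^2}\Big)+\mathcal O(z^{-3}),
\]
in a sector about the positive real axis, where $\vartheta(z):=z-\frac{k\pi}2-\frac\pi4+\frac q{2z}$. The remainders are holomorphic and so may be differentiated.

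We set $\eps=t/R$ with $0<t\leq n\pi$ and $R$ large, and write $\alpha_\pm=\sqrt{1\pm\eps}$ and $\vartheta_\pm=\vartheta(\alpha_\pm R)$. The arguments $\alpha_\pm R$ and $\beta R$ are equal to $R+\mathcal O(1)$ and have bounded $t$-derivatives. Hence the error terms up to and including \eqref{e:G} are uniform in $t$, together with their first $t$-derivatives.

We may take $\phi_\pm(r)=r^{-1/2}\Re y(\alpha_\pm r)$. We may also replace $h(r)$ by its constant multiple $r^{-1/2}y(\beta r)$, which does not change the zeros of $\Re(W_+\overline{W_-})$. Then
\[
W_\pm=\frac{y(\beta R)}R\Big(1-\frac q{2R^2}\Big)\mathrm e^{q/(4R^2)}\left[\ii\beta\cos\vartheta_\pm+\alpha_\pm\sin\vartheta_\pm+\mathcal O(R^{-3})\right].
\]
The prefactor is non-zero and is the same for both signs. So $\Re(W_+\overline{W_-})$ is a positive multiple of a function
\[
\begin{split}
G_k(t)={}&|\beta|^2\cos\vartheta_+\cos\vartheta_-+\alpha_+\alpha_-\sin\vartheta_+\sin\vartheta_-\\
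&-(\Im\beta)\left(\alpha_+\sin\vartheta_+\cos\vartheta_-+\alpha_-\cos\vartheta_+\sin\vartheta_-\right)+\mathcal O(R^{-3}).
\end{split}
\]
Up to $\mathcal O(\eps^3)$ we have $|\beta|^2=1+\frac{\eps^2}2$, $\alpha_+\alpha_-=1-\frac{\eps^2}2$ and $\Im\beta=\frac\eps2$, while $\alpha_\pm=1\pm\frac\eps2+\mathcal O(\eps^2)$. Writing $\Theta_\pm=\vartheta_+\pm\vartheta_-$, we obtain
\[
G_k(t)=\cos\Theta_--\frac\eps2\sin\Theta_++\frac{\eps^2}2\cos\Theta_+-\frac{\eps^2}4\sin\Theta_-+\mathcal O(R^{-3}),
\]
where
\[
\Theta_-=t+\frac{t^3-4qt}{8R^2}+\mathcal O(R^{-3}),\qquad\qquad\Theta_+=2R-k\pi-\frac\pi2+\frac{4q-t^2}{4R}+\mathcal O(R^{-3}).
\]
Substituting these expansions gives
\begin{equation}\label{e:G}
G_k(t)=\cos t+(-1)^k\frac{t\cos2R}{2R}+\frac{qt}{2R^2}\left(\sin t-(-1)^k\sin2R\right)+\frac{P_k(t,R)}{R^2}+\mathcal O(R^{-3}),
\end{equation}
in which
\[
P_k(t,R)=(-1)^k\Big(\frac{t^3}8+\frac{t^2}2\Big)\sin2R-\Big(\frac{t^3}8+\frac{t^2}4\Big)\sin t
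\]
depends on $k$ only through its parity.

In particular, $G_k=\cos+\,\mathcal O(R^{-1})$ in $C^1((0,n\pi])$. For large $R$, the function $G_k$ thus has exactly $n$ zeros in this interval, one within $\mathcal O(R^{-1})$ of each of $t_1,\dots,t_n$. By Lemma~\ref{lem:match}, the last of them is $\tau_k:=R\eps_{k,n}$. Since $\sin t_n=(-1)^{n-1}$, the first two terms of \eqref{e:G} give \eqref{e:asym1}.

If $l-k$ is even, then \eqref{e:G} also gives
\[
G_l(\tau_k)=G_l(\tau_k)-G_k(\tau_k)=\frac{(l^2-k^2)\,t_n}{2R^2}\left((-1)^{n-1}-(-1)^k\sin2R\right)+\mathcal O(R^{-3}).
\]
Between $\tau_k$ and $\tau_l$ we have $G_l'=(-1)^n+\mathcal O(R^{-1})$. Since $G_l(\tau_l)=0$, the mean value theorem yields \eqref{e:asym2}.
\end{proof}

\end{document}
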